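\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zkrok}{\emph{z-KROK}}
\DeclareMathOperator{\vol}{vol}

\title{Expectation of a random submanifold: a proof by localization}
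\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mathis and Stecconi attach to a \zkrok{} random field $X\colon M\to\R^k$ a
continuous section of zonoids, whose first intrinsic volume and center give the
expected volume and the expected current of $X^{-1}(0)$. We give a short,
self-contained proof of this theorem under the original hypotheses. The
underlying Kac-Rice formula is an equality between two measures on
$\mC^1(M,\R^k)\times M$, so it can be checked on small open subsets of this
product. On such a subset it follows from a change of variables and bounded
convergence. All codimensions and all Borel weights are treated at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $M$ be a Riemannian manifold of dimension $m$ and let $X\colon M\to\R^k$ be
a random $\mC^1$ map whose zero set $Z$ is almost surely a submanifold of
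dimension $d=m-k$. Two basic averages are attached to $Z$:
\[
A\mapsto\EE\{\vol_d(Z\cap A)\},\qquad \omega\mapsto\EE\Big\{\int_Z\omega\Big\},
\]
the first defined on Borel sets and the second on compactly supported $d$-forms.
Mathis and Stecconi \cite{MS} showed that both are encoded by a single field of
convex bodies. The purpose of this note is to prove their theorem from the
inverse function theorem and elementary measure theory, without assuming any
form of the Kac-Rice formula.

\subsection{Main results}

\subsubsection{Expected volume and current}
The assumptions on $X$, called \zkrok{} in \cite{MS}, are recalled in
Definition~\ref{def:zkrok}. They provide a density $\rho_{X(p)}$ for $X(p)$ and
a meaning for conditioning on $X(p)=0$. The \emph{zonoid section} of $X$ is the
expected segment
\begin{equation}\label{eq:zeta}
\zeta_X(p):=\rho_{X(p)}(0)\,
\EE\big\{[0,d_pX^1\wedge\dots\wedge d_pX^k]\ \big|\ X(p)=0\big\}
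\subset\Lambda^kT^*_pM,
\end{equation}
see Section~\ref{sec:section}. For a zonoid $K$, we write $\ell(K)$ for its first
intrinsic volume and $e(K)$ for twice its center (its \emph{length} and its
\emph{nigiro}, in the terminology of \cite{MS}). The following is the first main
theorem of \cite{MS}.

\begin{mainthm}[Mathis--Stecconi]\label{thm:A}
Let $X\colon M\to\R^k$ be \zkrok{} and let $Z=X^{-1}(0)$. Then $\zeta_X$ is a
continuous section of zonoids, and the function $\delta_Z:=\ell(\zeta_X)$ and
the $k$-form $e_Z:=e(\zeta_X)$ are continuous. For every Borel set $A\subset M$,
\begin{equation}\label{eq:vol}
\EE\{\vol_d(Z\cap A)\}=\int_A\delta_Z\,dM .
\end{equation}
If $M$ is oriented and $Z$ has the orientation induced by $X$, then for every
continuous $d$-form $\omega$ with compact support the random variable
$\int_Z\omega$ is integrable, and
\begin{equation}\label{eq:cur}
\EE\Big\{\int_Z\omega\Big\}=\int_M e_Z\wedge\omega .
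\end{equation}
\end{mainthm}

\subsubsection{The weighted Kac-Rice formula}
As in \cite{MS}, both identities are cases of the \emph{Alpha formula}
\cite[Theorem 6.2]{MS}, which is where the difficulty lies. Set
$J_pf:=\|d_pf^1\wedge\dots\wedge d_pf^k\|$.

\begin{mainthm}[Alpha formula]\label{thm:B}
Let $X\colon M\to\R^k$ be \zkrok{} and let $Z=X^{-1}(0)$. For every Borel
function $\alpha\colon\mC^1(M,\R^k)\times M\to[0,+\infty]$,
\[
\EE\Big\{\int_Z\alpha(X,p)\,dZ(p)\Big\}
=\int_M\EE\big\{\alpha(X,p)J_pX\ \big|\ X(p)=0\big\}\,\rho_{X(p)}(0)\,dM(p).
\]
\end{mainthm}

\subsubsection{Comment on the proof}
Let $\varphi_\eps$ be the uniform probability density on the ball of radius
$\eps$ around $0\in\R^k$. Following Kac \cite{Kac}, one would like to take the
expectation of
\begin{equation}\label{eq:kac}
\int_M\alpha(X,p)\,\varphi_\eps(X(p))\,J_pX\,dM(p)
\end{equation}
and let $\eps\to0$. The usual obstacle is that no integrable bound for
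\eqref{eq:kac} is available, because the level sets of $X$ near $0$ may be very
large or nearly singular.

However, the two sides of Theorem~\ref{thm:B} are integrals of $\alpha$ against
two measures, and equality of measures is a local question. We may therefore
assume that $\alpha$ is supported near one pair $(f_0,p_0)$ with $J_{p_0}f_0>0$.
This restricts the \emph{map} as well as the point. For all $f$ close to $f_0$,
all the level sets of $f$ near $p_0$ are graphs over one bounded subset of
$\R^d$. Consequently \eqref{eq:kac} is bounded by a deterministic constant, and
the obstacle disappears.

\subsubsection{Earlier proofs}
For almost every level, the Kac-Rice formula follows from the area and coarea
formulas \cite{Bri,Zah}. For a prescribed level, see the books \cite{AT,AW,BLL}.
The proof in \cite{MS} imports the case $k=m$ from Stecconi \cite{Ste}, where one
inequality comes from the coarea formula and the other from Lebesgue's
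differentiation theorem. The case $k<m$ is then reduced to it by cutting $Z$
with $d$ independent Gaussian hypersurfaces adapted to the metric. This uses
Nash's embedding theorem, the stability of the \zkrok{} conditions under
independent products, and the computation of a constant.

The closest work, and the simplest general proof that we know of, is due to
Armentano, Aza\"is and Le\'on \cite{AAL}, who build on \cite{AW}. They work in
Euclidean space, with somewhat different hypotheses (see
Appendix~\ref{apx}). For $k=m$ they exclude zeros on the boundary of a rectangle,
truncate both the Jacobian and the number of zeros, prove that the truncated
count is continuous in the $\mC^1$ topology, and show that both sides of the
truncated formula are continuous in the level. They reach $k<m$ through
Crofton's formula, and add weights in a further step.

The idea of gaining boundedness from a continuous weight that depends on the
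whole field comes from \cite{AW,AAL}, and the systematic use of measures comes
from \cite{Ste}. The change of variables below is the classical one behind the
coarea formula for submersions. Our contribution is to localize in
$\mC^1(M,\R^k)\times M$. This replaces the truncations, the boundary argument,
the reduction to $k=m$ and the separate treatment of weights by one calculus
lemma, Lemma~\ref{lem:local}.

\subsection{Structure of the paper}
Sections~\ref{sec:not}--\ref{sec:zkrok} fix the notation and the hypotheses. The
continuity of $\zeta_X$ is proved in Section~\ref{sec:section},
Theorem~\ref{thm:B} in Section~\ref{sec:alpha}, and the two identities of
Theorem~\ref{thm:A} in Section~\ref{sec:main}. Appendix~\ref{apx}, which is not
needed for the proof, shows that the same argument works under weaker
assumptions.

\section{Notations}\label{sec:not}

\begin{itemize}
\item $M$ is a smooth, second countable Riemannian manifold without boundary,
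possibly non-compact. We assume $1\le k\le m$ and put $d=m-k$. The measure
$\vol_0$ is the counting measure, and $\R^0$ is a point of mass one.

\item $\F:=\mC^1(M,\R^k)$, with the topology of uniform convergence of $f$ and
$df$ on compact sets. The space $\F\times M$ is separable and metrizable, and
$f(p)$ and $d_pf$ are continuous functions of $(f,p)$.

\item $W_pf:=d_pf^1\wedge\dots\wedge d_pf^k$, so that $J_pf=\|W_pf\|$. The set
\[
\Reg:=\{(f,p)\in\F\times M: J_pf>0\}
\]
is open. We put $N_pf:=W_pf/J_pf$ on $\Reg$ and $N_pf:=0$ elsewhere.

\item $Z_f:=\{p\in M: f(p)=0,\ J_pf>0\}$. For every $f\in\F$ this is a $\mC^1$
submanifold of dimension $d$, with Riemannian measure $dZ_f$. It equals
$f^{-1}(0)$ when $0$ is a regular value of $f$.

\item We write $\nu(\beta)$ for $\int\beta\,d\nu$. Finite Borel measures converge
\emph{weakly}, $\nu_n\to\nu$, if $\nu_n(\beta)\to\nu(\beta)$ for every bounded
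continuous $\beta$. On separable metric spaces we use two standard facts
\cite[Theorems 2.8 and 2.7]{Bil}:
\begin{itemize}
\item[(W1)] if $\nu_n\to\nu$ and $\nu_n'\to\nu'$, then
$\nu_n\otimes\nu_n'\to\nu\otimes\nu'$;
\item[(W2)] if $\nu_n\to\nu$ and a Borel map $g$ is continuous at $\nu$-almost
every point, then $g_*\nu_n\to g_*\nu$.
\end{itemize}
They extend from probabilities to finite measures by normalization, the case of
a zero limit being trivial.
\end{itemize}

\section{Zonoids}

Let $V$ be a finite dimensional Euclidean space with closed unit ball $B$. We
recall the following from \cite{Sch}. A convex body $K\subset V$ is determined
by its support function $h_K(u)=\max_{v\in K}\langle u,v\rangle$. Every sublinear
function is a support function, Minkowski addition is addition of support
functions, and the Hausdorff distance is $\sup_{u\in B}|h_K(u)-h_L(u)|$. The
first intrinsic volume $\ell$ is continuous, Minkowski additive, and equal to the
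usual length on segments.

A \emph{zonoid} is a Hausdorff limit of finite sums of segments. It has a center
of symmetry $\frac12e(K)$, and the identity
$\langle u,e(K)\rangle=h_K(u)-h_K(-u)$ shows that $e$ is additive and continuous
on zonoids.

For a finite Borel measure $\sigma$ on $B$, let $K_\sigma$ be the convex body
with support function
\[
h_\sigma(u):=\int_B\max\{0,\langle u,v\rangle\}\,d\sigma(v).
\]
The next lemma is classical; compare \cite{Vit} and \cite[Section 3.5]{Sch}.

\begin{lemma}\label{lem:zon}
If $\sigma_n\to\sigma$ weakly, then $K_{\sigma_n}\to K_\sigma$. Moreover,
$K_\sigma$ is a zonoid, with
\[
\ell(K_\sigma)=\int_B\|v\|\,d\sigma(v),\qquad e(K_\sigma)=\int_Bv\,d\sigma(v).
\]
\end{lemma}

\begin{proof}
The functions $h_{\sigma_n}$ converge pointwise to $h_\sigma$ and have Lipschitz
constant at most $\sup_n\sigma_n(B)<\infty$, so they converge uniformly on $B$.
If $\sigma$ consists of finitely many masses $c_i$ at points $v_i$, then
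$K_\sigma=\sum_i[0,c_iv_i]$ and the two formulas hold by additivity. Every
$\sigma$ is a weak limit of such measures, and the general case follows by
continuity.
\end{proof}

\section{The \zkrok{} hypotheses}\label{sec:zkrok}

\begin{definition}[{\cite[Definition 4.1]{MS}}]\label{def:zkrok}
A random map $X\colon M\to\R^k$ is \zkrok{} when:
\begin{enumerate}
\item $X$ is a random element of $\F$;
\item with probability one, $0$ is a regular value of $X$;
\item each $X(p)$ has a density $\rho_{X(p)}\colon\R^k\to[0,+\infty)$;
\item $(p,x)\mapsto\rho_{X(p)}(x)$ is continuous at every point of
$M\times\{0\}$;
\item for each $p$ one can choose a regular conditional probability
$\mu(p,\cdot)$ of $X$ given $X(p)$, in such a way that the measures
$J_pf\,d\mu(p,x)(f)$ on $\F$ are finite and, as a function of $(p,x)$, weakly
continuous at every point of $M\times\{0\}$.
\end{enumerate}
\end{definition}

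In (5), each $\mu(p,x)$ is a probability on $\F$, depending measurably on $x$,
and
\[
\PP\{X\in H,\ X(p)\in D\}=\int_D\mu(p,x)(H)\,\rho_{X(p)}(x)\,dx
\]
for all Borel sets $H\subset\F$ and $D\subset\R^k$. The symbol
$\EE\{\,\cdot\,|X(p)=x\}$ means integration against $\mu(p,x)$. We collect all
these data in the finite measures
\[
d\kappa_{p,x}(f):=\rho_{X(p)}(x)\,J_pf\,d\mu(p,x)(f),\qquad
\kappa_p:=\kappa_{p,0}.
\]
They have three properties, each immediate from the definition.
\begin{itemize}
\item[(K1)] For every $p$ and all Borel functions $\beta\ge0$ on $\F$ and
$\varphi\ge0$ on $\R^k$,
\[
\EE\{\beta(X)\,\varphi(X(p))\,J_pX\}
=\int_{\R^k}\varphi(x)\,\kappa_{p,x}(\beta)\,dx.
\]
\item[(K2)] $(p,x)\mapsto\kappa_{p,x}$ is weakly continuous at every point of
$M\times\{0\}$.
\item[(K3)] $\kappa_p(\{f:J_pf=0\})=0$ for every $p$.
\end{itemize}

\section{The zonoid section}\label{sec:section}

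The meaning of \eqref{eq:zeta} is that $\zeta_X(p)$ has support function
\[
u\mapsto\rho_{X(p)}(0)\,\EE\big\{\max\{0,\langle u,W_pX\rangle\}\ \big|\ X(p)=0\big\}
=\int_\F\max\{0,\langle u,N_pf\rangle\}\,d\kappa_p(f),
\]
where the equality holds because $W_pf=J_pf\cdot N_pf$. In other words,
$\zeta_X(p)=K_{\sigma_p}$, where $\sigma_p$ is the image of $\kappa_p$ under
$f\mapsto N_pf$. By Lemma~\ref{lem:zon} and (K3), it is a zonoid with
\begin{equation}\label{eq:le}
\delta_Z(p)=\kappa_p(\F),\qquad e_Z(p)=\int_\F N_pf\,d\kappa_p(f).
\end{equation}

\begin{proposition}\label{prop:cont}
The section $\zeta_X$ is continuous, and hence so are $\delta_Z$ and $e_Z$.
\end{proposition}

\begin{proof}
Use a local orthonormal frame to identify the spaces $\Lambda^kT^*_pM$ with a
fixed Euclidean space, and let $p_n\to p$. Let $\hat\kappa_p$ be the product of
$\kappa_p$ with the Dirac mass at $p$. By (K2) and (W1),
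$\hat\kappa_{p_n}\to\hat\kappa_p$. The map $N\colon(f,q)\mapsto N_qf$ is
continuous on the open set $\Reg$, which has full $\hat\kappa_p$-measure by (K3).
So (W2) gives $\sigma_{p_n}=N_*\hat\kappa_{p_n}\to N_*\hat\kappa_p=\sigma_p$, and
Lemma~\ref{lem:zon} applies.
\end{proof}

\section{The Alpha formula}\label{sec:alpha}

\subsection{A local lemma}
The only geometric input is the following deterministic statement. Its point is
that $U$ and $C$ do not depend on $f$.

\begin{lemma}\label{lem:local}
Every $(f_0,p_0)\in\Reg$ has an open neighborhood $\U\times U\subset\Reg$, with
$U$ relatively compact, for which there is a constant $C$ with the following
property. For every $f\in\U$ and every continuous $a\colon M\to[0,1]$ with
support in $U$, the integral
\[
\int_Ma(p)\,\varphi_\eps(f(p))\,J_pf\,dM(p)
\]
is at most $C$ for all $\eps>0$, and tends to $\int_{Z_f}a\,dZ_f$ as $\eps\to0$.
\end{lemma}

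\begin{proof}
Choose a smooth map $y\colon M\to\R^d$ such that $d_{p_0}(f_0,y)$ is invertible.
For $f\in\F$, put $\Phi_f:=(f,y)\colon M\to\R^k\times\R^d$. On $\Reg$, define the
continuous function
\[
w(f,p):=J_p\Phi_f/J_pf,
\]
where $J_p\Phi_f=|\det d_p\Phi_f|$ is computed in an orthonormal basis. If the
last $d$ vectors of this basis span $\ker d_pf$, the matrix of $d_p\Phi_f$ is
block triangular. Hence $w(f,p)$ is the Jacobian of the restriction of $d_py$ to
$\ker d_pf$.

Take coordinates around $p_0$ in which $d_{p_0}\Phi_{f_0}$ is the identity matrix
$I$. By continuity at $(f_0,p_0)$, there are $c>0$ and an open neighborhood
$\U\times U\subset\Reg$, with $U$ a relatively compact coordinate ball, on which
\[
\|d_p\Phi_f-I\|_{\mathrm{op}}\le\tfrac12\qquad\text{and}\qquad w(f,p)\ge c.
\]
Fix $f\in\U$. In these coordinates $\Phi_f-\mathrm{id}$ is $\frac12$-Lipschitz on
$U$, so $\Phi_f$ is injective on $U$. By the inverse function theorem, it is a
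$\mC^1$ diffeomorphism from $U$ onto an open set. Define
\[
g:=\frac{a}{w(f,\cdot)}\circ(\Phi_f|_U)^{-1}\ \text{ on }\Phi_f(U),\qquad
g:=0\ \text{ elsewhere},\qquad G(x):=\int_{\R^d}g(x,t)\,dt.
\]
Since $a$ has compact support in $U$, the function $g$ is continuous with compact
support. Moreover $0\le g\le1/c$, and $g(x,t)=0$ unless $t\in y(\overline U)$.
Therefore $G$ is continuous and
\[
0\le G\le C:=\vol_d\big(y(\overline U)\big)/c .
\]
Now change variables by $\Phi_f$ on $U$, where the Jacobian is $w\cdot Jf$, and
by $y$ on $Z_f\cap U$, where the Jacobian is $w$. This gives, respectively,
\[
\int_Ma\,\varphi_\eps(f)\,Jf\,dM=\int_{\R^k}\varphi_\eps(x)\,G(x)\,dx,
\qquad \int_{Z_f}a\,dZ_f=G(0).
\]
Both claims follow.
\end{proof}

\subsection{Proof of the Alpha formula (Theorem~\ref{thm:B})}
For a Borel function $\alpha\colon\F\times M\to[0,+\infty]$, put
\[
S_\alpha(f):=\int_{Z_f}\alpha(f,p)\,dZ_f(p),\qquad
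T_\alpha(p):=\int_\F\alpha(f,p)\,d\kappa_p(f).
\]
Call $\alpha$ \emph{good} if $S_\alpha$ and $T_\alpha$ are Borel functions and
\begin{equation}\label{eq:good}
\EE\{S_\alpha(X)\}=\int_MT_\alpha\,dM.
\end{equation}
Since $Z=Z_X$ almost surely, it suffices to show that every $\alpha$ is good.
Sums and positive multiples of good functions are good, and so are increasing
limits, by monotone convergence.

Fix $(f_0,p_0)\in\Reg$, and take $Q=\U\times U$ and $C$ from
Lemma~\ref{lem:local}. By (K2), after shrinking $U$ there are $r,C'>0$ such that
\begin{equation}\label{eq:mass}
\kappa_{p,x}(\F)\le C'\qquad\text{for all }p\in U\text{ and }|x|<r.
\end{equation}
We call such a set $Q$ a \emph{box}.

\subsubsection{Continuous weights in a box}
Let $\alpha\colon\F\times M\to[0,1]$ be continuous, with support in a box $Q$,
and let $0<\eps<r$. Tonelli's theorem and (K1), applied for each fixed $p$, give
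\begin{equation}\label{eq:tonelli}
\EE\bigg\{\underbrace{\int_M\alpha(X,p)\,\varphi_\eps(X(p))\,J_pX\,dM(p)}_{S^\eps(X)}\bigg\}
=\int_M\bigg(\underbrace{\int_{\R^k}\varphi_\eps(x)\,
\kappa_{p,x}\big(\alpha(\cdot,p)\big)\,dx}_{T^\eps(p)}\bigg)dM(p).
\end{equation}
They also show that $S^\eps$ is Borel on $\F$ and that $T^\eps$ is Borel on $M$.

By Lemma~\ref{lem:local}, $0\le S^\eps\le C$ and $S^\eps\to S_\alpha$ pointwise
on $\F$ (both functions vanish outside $\U$). By \eqref{eq:mass} and (K2),
$0\le T^\eps\le C'\one_U$ and $T^\eps\to T_\alpha$ pointwise on $M$. Since $U$
has finite volume, we can let $\eps\to0$ in \eqref{eq:tonelli} by dominated
convergence. Thus $\alpha$ is good, with $S_\alpha\le C$ and
$T_\alpha\le C'\one_U$.

\subsubsection{Borel subsets of a box}
In a metric space, the indicator of an open set $O$ is an increasing limit of
continuous $[0,1]$-valued functions with support in $O$. Hence $\one_O$ is good
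for every open $O\subset Q$, and
\[
S_{\one_Q}\le C,\qquad T_{\one_Q}\le C'\one_U.
\]
These bounds make all the integrals finite for Borel subsets of $Q$. So the Borel
sets $E\subset Q$ for which $\one_E$ is good are stable under proper differences,
as well as under increasing unions. By Dynkin's $\pi$-$\lambda$ theorem, $\one_E$
is good for every Borel set $E\subset Q$.

\subsubsection{Arbitrary weights}
Since $\Reg$ is second countable, it is a countable union of boxes. Any Borel set
$E\subset\F\times M$ is therefore the disjoint union of $E\smallsetminus\Reg$ and
countably many Borel sets, each contained in a box. The indicator of
$E\smallsetminus\Reg$ is good, because its $S$ vanishes by the definition of
$Z_f$ and its $T$ vanishes by (K3). Hence $\one_E$ is good. Finally, every Borel
function $\alpha\ge0$ is an increasing limit of simple functions, so it is good.
\qed

\section{Main results}\label{sec:main}

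The continuity statements of Theorem~\ref{thm:A} are
Proposition~\ref{prop:cont}. It remains to prove the two identities.

\subsection{The expected volume}
Take $\alpha(f,p)=\one_A(p)$ in \eqref{eq:good}. Then
$S_\alpha(X)=\vol_d(Z\cap A)$ almost surely, and $T_\alpha=\one_A\delta_Z$ by
\eqref{eq:le}. This is \eqref{eq:vol}.

\subsection{The expected current}
Let $M$ be oriented, with volume form $\Omega_M$. The orientation of $Z$ induced
by $X$ is the one for which a $d$-covector $\lambda$ at $p\in Z$ is positive on
$T_pZ$ exactly when $W_pX\wedge\lambda$ is positive on $T_pM$. Given $\omega$,
define the Borel function $\alpha$ by
\[
N_pf\wedge\omega(p)=\alpha(f,p)\,\Omega_M(p).
\]
It vanishes outside $\Reg$. For $(f,p)\in\Reg$, let $v_1,\dots,v_m$ be an
orthonormal basis whose last $d$ vectors span $\ker d_pf$. In the dual basis,
$N_pf=\pm v^1\wedge\dots\wedge v^k$, and so
\[
|\alpha(f,p)|=|\omega(v_{k+1},\dots,v_m)|\le\|\omega(p)\|.
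\]
For $p\in Z$, the sign of $\alpha(X,p)$ is that of $\omega|_{T_pZ}$, by the
choice of orientation. Thus $\int_Z\omega=\int_Z\alpha(X,p)\,dZ(p)$.

By \eqref{eq:le} we have $T_{|\alpha|}\le\|\omega\|\,\delta_Z$, which is
continuous with compact support. So \eqref{eq:good}, applied to $|\alpha|$, shows
that $\int_Z\omega$ is integrable. Applying it to the positive and negative parts
of $\alpha$ and subtracting, we get
\[
\EE\Big\{\int_Z\omega\Big\}
=\int_M\Big(\int_\F N_pf\,d\kappa_p(f)\Big)\wedge\omega(p)
=\int_Me_Z\wedge\omega .
\]
This is \eqref{eq:cur}, and the proof of Theorem~\ref{thm:A} is complete. \qed

\begin{remark}
In \cite[Section 7]{MS}, the orientation of $Z$ is defined through
$\lambda\wedge W_pX$ and the formula is written with $\omega\wedge e_Z$. This
multiplies both sides of \eqref{eq:cur} by $(-1)^{kd}$, so the two statements are
equivalent. If $M$ is not orientable, the same proof applies to forms $\omega$
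twisted by the orientation bundle of $M$.
\end{remark}

\appendix
\section{Comparison with other sets of hypotheses}\label{apx}

Conditions (4) and (5) of Definition~\ref{def:zkrok} were used only through (K2),
the continuity of their product. Theorem~\ref{thm:A} therefore holds under this
weaker assumption, as was anticipated in \cite[Remark 5.5]{MS}. Condition (2) was
used only to identify $X^{-1}(0)$ with $Z_X$. For the Alpha formula, still less
is needed.

\begin{proposition}\label{prop:weak}
Let $X$ satisfy conditions (1) and (3) of Definition~\ref{def:zkrok}, and define
$\kappa_{p,x}$ from some choice of regular conditional probabilities. Assume
that, for every $p_0\in M$ and every $n>0$:
\begin{itemize}
\item[(a)] $x\mapsto\kappa_{p_0,x}(\beta)$ is continuous at $0$ for every bounded
continuous $\beta$ that vanishes on $\{f:J_{p_0}f>n\}$;
\item[(b)] $(p,x)\mapsto\kappa_{p,x}(\{f:J_pf\le n\})$ is bounded near $(p_0,0)$.
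\end{itemize}
Then the formula of Theorem~\ref{thm:B} holds with $Z_X$ in place of $Z$.
\end{proposition}

\begin{proof}
Properties (K1) and (K3) still hold. In Section~\ref{sec:alpha}, shrink each box
so that $J_pf\le n$ on it for some $n$. For weights supported in this box, (b)
replaces \eqref{eq:mass}, and (a) gives $T^\eps\to T_\alpha$. The rest of the
proof is unchanged.
\end{proof}

In \cite[Theorem 2.1]{AAL}, it is assumed that $\rho_{X(p)}(x)$ is continuous in
$x$ and bounded locally uniformly in $p$, and that $\mu(p,x)$ is weakly continuous
in $x$. Then (a) holds because $\beta J_{p_0}$ is bounded and continuous, and (b)
holds because $\kappa_{p,x}(\{J_p\le n\})\le n\rho_{X(p)}(x)$. So
Proposition~\ref{prop:weak} also gives their formula for the regular part of the
zero set, with arbitrary Borel weights. In their setting the singular part has
zero $d$-dimensional Hausdorff measure almost surely. That is a separate result
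of \cite{AAL}, which we neither use nor reprove.

\end{document}
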